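\documentclass{amsart}

\usepackage{amsmath, amssymb, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\dcf{\operatorname{DCF}}
\def\ccm{\operatorname{CCM}}
\def\dccm{\operatorname{DCCM}}
\def\cb{\operatorname{Cb}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\aclnabla{\operatorname{acl}_{\nabla}}
\def\dclnabla{\operatorname{dcl}_{\nabla}}
\def\dimnabla{\operatorname{dim}_{\nabla}}
\def\loc{\operatorname{loc}}
\def\sloc{\operatorname{loc}^{\circ}}
\def\rk{\operatorname{rk}}
\def\Fr{\operatorname{Fr}}
\def\SL{\operatorname{SL}}
\def\ga{\operatorname{GA}}
\def\an{\mathrm{an}}
\def\M{\mathcal M}
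\def\N{\mathcal N}
\def\U{\mathcal U}
\def\G{\mathcal G}
\def\E{\mathcal E}
\def\OO{\mathcal O}
\def\mm{\mathfrak m}
\def\kk{\mathbf k}
\def\PP{\mathbb P}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\CC{\mathbb C}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[Commuting meromorphic vector fields]{A model theory and a trichotomy for commuting meromorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moosa's theory of compact complex manifolds with a generic derivation is extended to any finite number $m$ of commuting derivations.
The resulting model companion, $\dccm_m$, is complete and totally transcendental, and eliminates quantifiers and imaginaries.
The canonical base property is proved for all types of finite rank, and the nontrivial minimal types are classified: each is nonorthogonal either to the constant field or to a Manin kernel in a possibly nonalgebraic group.
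Neither result assumes finite-dimensionality.
This matters already when $m=1$, as a general K3 surface is shown to carry a strongly minimal set of infinite dimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An algebraic variety with $m$ commuting rational vector fields determines a type in $\dcf_{0,m}$, the theory of differentially closed fields with $m$ commuting derivations~\cite{mcgrail}.
In~\cite{moosa}, Moosa showed that for a single vector field the variety can be replaced by an arbitrary compact complex manifold.
He defined derivations on substructures of models of $\ccm$, the theory of compact complex spaces, and proved that structures with one derivation have a model companion, $\dccm$, which is complete and totally transcendental and eliminates quantifiers and imaginaries.
As the next problem he proposed the canonical base property, and with it the Zilber dichotomy, for the \emph{finite-dimensional} types of $\dccm$.
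These are the types whose successive derivatives have loci of bounded dimension.

Here we allow any finite number of commuting derivations, and we solve that problem without the restriction to finite dimension.
Fix $m\geq1$.
Write $K$ for the interpretation of the complex field and $C\subseteq K$ for its field of constants.
We prove the following.
\begin{enumerate}
\item
The theory of $\ccm$-structures with $m$ commuting derivations has a model companion, $\dccm_m$.
It is complete, eliminates quantifiers and imaginaries, and is totally transcendental (Theorems~\ref{companion} and~\ref{tt}).
Its finite-dimensional types over the empty set are the generic types of $m$-tuples of commuting meromorphic vector fields (Corollary~\ref{fields}).
\item
Every type of finite $U$-rank has the canonical base property: if $\tp(a/A)$ has finite rank and $c$ is the canonical base of a stationary extension $\tp(a/B)$, then $\stp(c/Aa)$ is almost internal to $C$ (Theorem~\ref{cbp}).
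\item
Every nontrivial minimal type is finite-dimensional, and is nonorthogonal either to $C$ or to the smallest infinite definable subgroup $G^\sharp$ of a group $G$.
Here $G$, which is unique up to isogeny, is a simple abelian variety that does not descend to $C$ or a locally modular strongly minimal group of $\ccm$ (Theorem~\ref{trichotomy}).
\item
There is a strongly minimal set of infinite dimension.
When $m=1$ one can take the nonconstant points of any K3 surface with trivial Picard group (Theorem~\ref{k3}).
\end{enumerate}
For $m=1$, statement~(1) is Moosa's theorem.
Statements~(2)--(4) are, as far as we know, new for every $m$.
In $\dcf_0$ finite rank and finite dimension coincide; by~(4) they do not in $\dccm$.

The closest precedent for~(2) and~(4) is the work of Bays, Hils and Moosa~\cite{bhm} on $\ccm$ with a generic automorphism.
They prove the canonical base property and the dichotomy for finite-dimensional types, and exhibit an infinite-dimensional minimal type.
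For $\dcf_{0,m}$, Le\'on S\'anchez~\cite{leon} proves the dichotomy for all minimal types, and we use his theorem.
Statement~(3) extends the classification of Hrushovski and Sokolovi\'c~\cite{hs} in $\dcf_0$.
General results that transfer quantifier elimination and stability to a model companion of this kind, once it is known to exist, are in~\cite{lsm}.

The obstacle to~(1) is that commutation imposes integrability conditions of arbitrarily high order, so that the axioms of~\cite{moosa} have no direct analogue.
For fields, Pierce~\cite{pierce} controls these conditions by adjoining derivatives one coordinate at a time.
A compact complex manifold may have no nonconstant meromorphic functions to serve as coordinates.
We get around this by placing a given structure in general position inside a model of the theory of $\RR_{\an}$.
Local coordinates are available there, and Moosa's derivations become the $T$-derivations of Fornasiero and Kaplan~\cite{fk}.
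Pierce's argument then yields a bound independent of the coordinates, and hence axioms that do not mention them.
The same coordinates let us run the jet space argument of Pillay and Ziegler~\cite{pz}.
To get past finite dimension we show that canonical bases are always internal to $K$ over a realisation, and then use a theorem of Chatzidakis~\cite{zoe}.

We use~\cite{gst} as a general reference for stability theory and stable groups.

\bigskip
\section{Meromorphic manifolds and their jet spaces}
\label{jets}

\noindent
We keep the conventions of~\cite[Section~2]{moosa}.
A \emph{meromorphic variety} is a dense Zariski open subset of a reduced compact complex space.
The structure $\M$ has a sort for each irreducible meromorphic variety and a predicate for each Zariski closed subset of a product of sorts, and $\ccm$ is its theory.
We include in its language $L$ a symbol for each point and each $0$-definable function, so that substructures of models are the definably closed sets.
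Finite tuples are viewed as points of product sorts.

The following facts will be used freely; see~\cite{ret, moosa}.
The theory $\ccm$ eliminates quantifiers and imaginaries, and each sort has finite Morley rank.
A tuple $a$ has a Zariski locus $\loc(a/A)$ over any set $A$, whose complex dimension is denoted $\dim(a/A)$.
Dimension is additive and definable in families, and $a\ind^{\ccm}_AB$ if and only if $\dim(a/AB)=\dim(a/A)$.
Definable maps are piecewise holomorphic.
The field $K$ is stably embedded, and the definable subsets of $K^n$ are the constructible ones.
The symbols $\dcl$ and $\acl$ always refer to $\ccm$.

A \emph{meromorphic manifold} is a smooth irreducible meromorphic variety.
An example is the smooth locus $\sloc(a)$ of $\loc(a)$.
We write $T(a)$ for the tangent space of $\sloc(a)$ at $a$, a $K$-vector space of dimension $\dim(a)$.
If $b\in\dcl(a)$ then differentiation gives a linear surjection $T(a)\to T(b)$.

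By a \emph{smooth family} we mean a locally Zariski closed submanifold $V\subseteq S\times X$, where $S$ and $X$ are meromorphic manifolds, such that $V\to S$ is a submersion.
Given $b\in X$ and $A$, choose $e$ from $A$ with $b\ind^{\ccm}_eA$.
Then every small enough Zariski open subset $V$ of $\loc(e,b)$ is a smooth family over $\sloc(e)$, with $b\in V_e$ and $\dim V_e=\dim(b/A)$.

For a meromorphic manifold $X$, let $J_rX$ be the space of $r$-jets of holomorphic germs $(\CC^m,0)\to X$.
Local coordinates $x$ on $X$ give coordinates $(x^\xi:\xi\in\NN^m,\ |\xi|\leq r)$ on $J_rX$, namely the partial derivatives at $0$.
For $w\in J_sX$ and $r\leq s$ we denote the truncation by $w_r=\pi_r(w)$.
The projection $J_{r+1}X\to J_rX$ is an affine bundle.
For $i=1,\dots,m$ there is a natural map
$$\iota_i:J_{r+1}X\to TJ_rX,\qquad (x^\xi)_{|\xi|\leq r+1}\mapsto\big((x^\xi)_{|\xi|\leq r},(x^{\xi+\epsilon_i})_{|\xi|\leq r}\big),$$
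where $\epsilon_i$ is the $i$th unit vector.
These maps are affine on the fibres over $J_rX$ and are jointly injective.
We also have the canonical involution $\kappa$ of $TTX$.

All of this is definable.
Indeed, by resolution of singularities we may take $X$ to be Zariski open in a compact manifold $\overline X$.
The algebras $\OO_{\overline X,x}/\mm_x^{r+1}$ form a vector bundle, and $J_r\overline X$ is the set of algebra homomorphisms inside the vector bundle of linear maps from these to $\CC[t_1,\dots,t_m]/(t)^{r+1}$.
Compactify the vector bundles projectively.
The maps above, and those induced by definable holomorphic maps, are locally on $\overline X$ polynomial in the fibre coordinates with meromorphic coefficients.
So they extend meromorphically to the compactifications.

Next we introduce coordinates for nonstandard points.
The structure $\M$ is interpretable in the o-minimal structure $\RR_{\an}$, in such a way that each meromorphic manifold has a finite atlas of definable holomorphic charts.
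So each model $F$ of $T_{\an}=\operatorname{Th}(\RR_{\an})$ gives a model $\M(F)$ of $\ccm$, with field $F(\sqrt{-1})$.
The \emph{real coordinates} of a point are the real and imaginary parts of its coordinates in such a chart.

Let $R\models T_{\an}$ be sufficiently saturated.
For $A\subseteq\M(R)$, let $F_A\preceq R$ be the $T_{\an}$-definable closure of the real coordinates of the points of $A$.
Write $F\langle u\rangle$ for the $T_{\an}$-definable closure of $F$ and $u$, and $\rk$ for o-minimal rank.
The o-minimal dimension of an $L$-definable set is twice its complex dimension, as this holds in $\M$ and both are definable in families.
Hence
\begin{equation}
\label{rkineq}
\rk(b/F_A)\leq 2\dim(b/A).
\end{equation}
We say that $B$ is \emph{in general position over $A$} if equality holds for all finite tuples $b$ from $B$.
When $A$ is empty we omit it.

\begin{lemma}
\label{gp}
Every $L$-type over a small set $A\subseteq\M(R)$, in a small number of variables, has a realisation in general position over $A$.
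The set $A\cup B$ is in general position if and only if $A$ is in general position and $B$ is in general position over~$A$.
\end{lemma}

\begin{proof}
Each formula of $\tp_L(b/A)$ defines a set of o-minimal dimension at least $2\dim(b/A)$.
So the first assertion holds for finite tuples, by compactness.
Both sides of~\eqref{rkineq} are additive, so equality passes from a tuple to anything in its definable closure, and in particular to subtuples.
Compactness now gives the first assertion in general.
The second also follows from additivity, since $\rk(b/F_A)$ and $\dim(b/A)$ are attained over a finite tuple from $A$.
\end{proof}

\bigskip
\section{The differential structure}
\label{ds}

\noindent
The following is Moosa's notion~\cite[Section~3]{moosa}.
We state it for smooth sorts only, which loses nothing because every sort is a finite union of locally closed meromorphic manifolds.

\begin{definition}
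Suppose $A=\dcl(A)\subseteq\N\models\ccm$.
An \emph{$\N$-valued derivation} $D$ on $A$ assigns a vector $Da\in T_aX(\N)$ to each point $a\in X(A)$ of each meromorphic manifold $X$, in such a way that $D(f(a))=df(Da)$ for all definable holomorphic maps~$f$.
If its values lie in $A$ we call it a \emph{derivation of $A$}.
\end{definition}

Equivalently, $D$ is an element of the inverse limit of the spaces $T(a)$, for $a$ from~$A$.
If $D$ and $E$ are derivations of $A$, then $DEa$ and $\kappa(EDa)$ are tangent vectors to $TX$ at $Ea$, and both project to $Da$.
Their difference is thus vertical, and so is a vector $[D,E]a\in T_aX$.
The construction is natural in $X$, so $[D,E]$ is a derivation of $A$.

\begin{definition}
A \emph{differential $\ccm$-structure} is a definably closed subset of a model of $\ccm$ together with derivations $\nabla_1,\dots,\nabla_m$ of it such that $[\nabla_i,\nabla_j]=0$ for all $i,j$.
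These are the models of a universal theory $\ccm_{\forall,m}$, in the language obtained from $L$ by adding symbols $\nabla_i:X\to TX$.
\end{definition}

We need two extension lemmas, both versions of results in~\cite{moosa}.

\begin{lemma}
\label{onestep}
Let $D$ be an $\N$-valued derivation on $A$, and $V\subseteq S\times X$ a smooth family with fibres of dimension $d$.
Suppose $e\in S(A)$, $b\in V_e$, and $\dim(b/A)=d$.
Then $D$ extends to $\dcl(Ab)$ with $Db=v$ if and only if $(De,v)\in T_{(e,b)}V$.
\end{lemma}

\begin{proof}
Necessity is clear.
Conversely, take $a$ from $A$ with $e\in\dcl(a)$, and let $S'\subseteq\sloc(a)$ be a Zariski open set on which the map $a\mapsto e$ is holomorphic.
Then $S'\times_SV$ is smooth of dimension $\dim(a)+d=\dim(a,b)$.
So $(a,b)$ is generic in one of its components, and
$T(a,b)=T(a)\times_{T_eS}T_{(e,b)}V$.
Hence $(Da,v)\in T(a,b)$.
These vectors are compatible as $a$ varies, and define the extension.
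\end{proof}

\begin{lemma}
\label{amalgam}
Let $A,B_1,B_2\subseteq\N\models\ccm$ carry differential $\ccm$-structures.
\begin{enumerate}[(a)]
\item
Each $\nabla_i$ extends uniquely to an $\N$-valued derivation on $\acl(A)$, and this makes $\acl(A)$ a differential $\ccm$-structure.
\item
If $A$ is a common substructure of $B_1$ and $B_2$, and $B_1\ind^{\ccm}_AB_2$, then there is a differential $\ccm$-structure on $\dcl(B_1B_2)$ extending both.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b\in\acl(a)$ then $T(a,b)\to T(a)$ is an $ab$-definable isomorphism.
So derivations of $A$ extend uniquely to $\acl(A)$, with values in $\acl(A)$.

For~(b), consider the pairs $(b_1,b_2)$ from $B_1\times B_2$ that are independent over some $a$ from $A\cap\dcl(b_1)\cap\dcl(b_2)$.
Every tuple from $\dcl(B_1B_2)$ is definable over such a pair.
The inclusion $T(b_1,b_2)\subseteq T(b_1)\times_{T(a)}T(b_2)$ is an equality, by comparing dimensions.
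So derivations that agree on $A$ have a unique common extension.

In both cases the brackets of the extended derivations are derivations extending zero, and so they vanish by uniqueness.
\end{proof}

For $F\preceq R$, call $\delta:F\to R$ an \emph{analytic derivation} if $\delta f(u)=\sum_j\partial_jf(u)\delta u_j$ whenever $f$ is a $0$-definable $C^1$ function on an open set containing the tuple $u$ from~$F$.
These are the $T_{\an}$-derivations of~\cite[Section~2]{fk}, with values allowed in an extension.
We use two facts whose proofs are given there.
First, $\delta$ extends uniquely to $F\langle u\rangle$ with arbitrarily prescribed values on a tuple $u$ that is independent over $F$.
Second, the commutator of two analytic derivations is an analytic derivation on any elementary substructure where both composites are defined.
Both follow from the chain rule, as a $0$-definable function is $C^2$ near an independent tuple.

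An analytic derivation $\delta:F_A\to R$ induces an $\M(R)$-valued derivation on $A$: if $x$ is a chart at $a$, let $Da$ be the vector with coordinates $\delta x(a)$.

\begin{proposition}
\label{coordinates}
If $A=\dcl(A)\subseteq\M(R)$ is in general position, then every $\M(R)$-valued derivation on $A$ is induced by a unique analytic derivation $F_A\to R$.
Every differential $\ccm$-structure $A$ embeds, in general position, in a differential $\ccm$-structure $\M(F)$ induced by commuting analytic derivations $\delta_1,\dots,\delta_m$ of $F=F_A$.
\end{proposition}

\begin{proof}
For $a$ from $A$, the real coordinates of $a$ in a chart of $\sloc(a)$ are independent and generate $F_a$.
So the analytic derivations $F_a\to R$ correspond bijectively to the vectors in $T(a)$.
Passing to the limit gives the first assertion.
Derivations with values in $A$ correspond to analytic derivations with values in $F_A$, and, as one sees in a chart, brackets correspond to commutators.
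The second assertion now follows from Lemma~\ref{gp}.
\end{proof}

Given $a\in X(A)$, let $\nabla^ra\in J_rX$ be the point of $\M(F)$ with coordinates $(\delta^\xi x(a):|\xi|\leq r)$.
It is characterised by
\begin{equation}
\label{recursion}
\nabla^0a=a,\qquad \iota_i(\nabla^{r+1}a)=\nabla_i(\nabla^ra)\quad(i=1,\dots,m).
\end{equation}
Hence $\nabla^ra$ lies in $A$ and does not depend on the embedding, and $\nabla^r$ commutes with definable holomorphic maps.
Since definable functions are piecewise holomorphic, an induction on terms shows that each quantifier-free formula over $A$ in a variable $x\in X$ is equivalent to $\nabla^rx\in E$, for some $r$ and some $E\subseteq J_rX$ that is $L$-definable over $A$.

\bigskip
\section{Prolongations}
\label{prolongations}

\noindent
In this section we give a sufficient condition for a point of $J_rX$ to be of the form $\nabla^rb$ in an extension.
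Fix a differential $\ccm$-structure $A\subseteq\N\models\ccm$, with $\N$ sufficiently saturated, and a meromorphic manifold $X$ of dimension $n$.

\begin{definition}
A point $w\in J_sX(\N)$, where $s\geq 1$, is a \emph{kernel over $A$} if each $\nabla_i$ extends to an $\N$-valued derivation on $\dcl(Aw_{s-1})$ sending $w_{s-1}$ to $\iota_i(w)$.
\end{definition}

This depends only on $\tp_L(w/A)$.
By~\eqref{recursion}, $\nabla^sb$ is a kernel whenever $b$ lies in an extension of $A$.

Let us write kernels in coordinates.
Put $I=\NN^m\times\{1,\dots,2n\}$.
For $\alpha=(\xi,j)\in I$, the \emph{order} of $\alpha$ is $|\alpha|=|\xi|$, and $\alpha\pm i$ denotes $(\xi\pm\epsilon_i,j)$.
Write $(\xi,j)\trianglelefteq(\xi',j')$ if $j=j'$ and $\xi\leq\xi'$ coordinatewise.
Order $I$ linearly by comparing $(|\xi|,j,\xi)$ lexicographically.
This order $<$ has type $\omega$, and $\beta<\alpha$ if and only if $\beta+i<\alpha+i$.

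Given a kernel $w\in J_sX$, place $A\cup\{w\}$ in general position in $\M(R)$.
Let $F=F_A$ and let $(u_\alpha:|\alpha|\leq s)$ be the real coordinates of $w$ coming from a chart of $X$.
By Proposition~\ref{coordinates}, each $\delta_i$ extends to an analytic derivation $D_i$ on $F\langle u_\alpha:|\alpha|<s\rangle$ with $D_iu_\alpha=u_{\alpha+i}$.
Set $F_\alpha=F\langle u_\beta:\beta<\alpha\rangle$, and call $\alpha$ a \emph{leader} if $u_\alpha\in F_\alpha$.
For $|\alpha|<s$ we have $D_iF_\alpha\subseteq F_{\alpha+i}$, so that if $\alpha$ is a leader then so is $\alpha+i$.
By general position,
\begin{equation}
\label{count}
2\dim(w_r/A)=\text{the number of non-leaders of order at most }r.
\end{equation}

The next proof adapts that of Pierce~\cite{pierce} for fields.

\begin{proposition}
\label{bound}
For all $n$ and $r$ there is $s=s(m,n,r)>r$, independent of $A$ and $X$, with the following property.
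If $w\in J_sX$ is a kernel over $A$, then some differential $\ccm$-structure extending $A$ contains $b\in X$ with $\tp_L(\nabla^rb/A)=\tp_L(w_r/A)$.
\end{proposition}

\begin{proof}
The $\trianglelefteq$-antichains form a compact subset of $2^I$.
Each is finite, by Dickson's lemma, and so satisfies for some $h>r$ the open condition of having no element of order in $(h,2h]$.
Finitely many values of $h$ therefore suffice.
Let $s$ be twice the largest.

Write $w$ in coordinates as above, and choose such an $h$ for its antichain of $\trianglelefteq$-minimal leaders.
Discard the $u_\gamma$ with $|\gamma|>2h$.
We choose them afresh, by recursion along $<$, so that on reaching $\gamma$:
\begin{enumerate}[(i)]
\item
each $D_i$ is defined on $F\langle u_\beta:\beta+i<\gamma\rangle$, and $D_iu_\beta=u_{\beta+i}$ for $\beta+i<\gamma$;
\item
$\beta<\gamma$ is a leader if and only if $\mu\trianglelefteq\beta$ for some leader $\mu$ of order at most~$h$.
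\end{enumerate}
Both hold at the first index of order $2h+1$.

At stage $\gamma$, call $i$ \emph{active} if $\gamma-i$ belongs to $I$ and is a leader.
In that case $u_{\gamma-i}$ lies in $F_{\gamma-i}$, the current domain of $D_i$, and $v_i:=D_iu_{\gamma-i}\in F_\gamma$.
We claim that $v_i=v_j$ for any two active $i\neq j$.

Suppose first that $\beta=\gamma-i-j$ belongs to $I$ and is a leader.
As $D_jF_\beta\subseteq F_{\gamma-i}$ and $D_iF_\beta\subseteq F_{\gamma-j}$, the commutator of $D_i$ and $D_j$ is defined on $F_\beta$.
It vanishes on $F$, and by~(i) on each $u_{\beta'}$ with $\beta'<\beta$.
So it vanishes on $u_\beta\in F_\beta$, which says that $v_i=v_j$.

In general, choose leaders $\mu\trianglelefteq\gamma-i$ and $\nu\trianglelefteq\gamma-j$ of order at most $h$.
Their join has order at most $2h<|\gamma|$, so there is $k$ with $\mu,\nu\trianglelefteq\gamma-k$.
Then $k$ is active.
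Either $k=i$ or $\mu\trianglelefteq\gamma-i-k$, so $v_i=v_k$ by the previous case.
Likewise $v_j=v_k$, and the claim is proved.

If some $i$ is active let $u_\gamma=v_i$, and otherwise choose $u_\gamma\notin F_\gamma$.
For each inactive $i$ with $\gamma-i\in I$ we have $u_{\gamma-i}\notin F_{\gamma-i}$, so we may extend $D_i$ by $D_iu_{\gamma-i}=u_\gamma$.
This preserves~(i) and~(ii).

In the end the $D_i$ are analytic derivations of $F'=F\langle u_\alpha:\alpha\in I\rangle$.
They commute, as they do so on generators.
In $\M(F')$ the point $b=w_0$ satisfies $\nabla^rb=w_r$.
\end{proof}

Now let $a\in X$ lie in a differential $\ccm$-structure extending $A$ inside $\N$.
As in~\cite{moosa}, put
$$\dimnabla(a/A)=\big(\dim(\nabla^ra/A):r\geq0\big),$$
and order such sequences lexicographically.
Let $P_r$ be the set of kernels $w\in J_{r+1}X$ over $A$ with $w_r=\nabla^ra$.
By Lemma~\ref{onestep} it is an affine space over $K$, and it is $L$-definable over $A\nabla^ra$.
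It contains $\nabla^{r+1}a$.

\begin{proposition}
\label{stabilise}
For all large $r$, the point $\nabla^{r+1}a$ is generic in $P_r$ over $A\nabla^ra$.
Moreover, for fixed $X$, the set of all sequences $\dimnabla(a/A)$ is well-ordered.
\end{proposition}

\begin{proof}
Place $A$ and all the $\nabla^ra$ in general position.
The leaders of the kernels $\nabla^ra$ form a $\trianglelefteq$-upward closed subset of $I$, which has finitely many minimal elements.
Let $r$ be at least as large as their orders.
Take $w\in P_r$ generic, and in general position, over $A\nabla^ra$.
It has the same leaders of order at most $r$ as $\nabla^{r+1}a$.
Each leader of $\nabla^{r+1}a$ of order $r+1$ is $\alpha+i$ for a leader $\alpha$, and is therefore a leader of $w$.
By~\eqref{count}, $\dim(w/A)\leq\dim(\nabla^{r+1}a/A)$.
This proves the first assertion.

By Maclagan's theorem~\cite{maclagan}, the upward closed subsets of $\NN^m$, and hence those of $I$, are well-quasi-ordered by reverse inclusion.
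So, by~\eqref{count}, in any infinite list of dimension sequences some term is pointwise at most a later one.
Such a list cannot be strictly decreasing.
\end{proof}

\bigskip
\section{Differentially closed $\ccm$-structures}
\label{closed}

\noindent
Consider the following condition on a differential $\ccm$-structure whose underlying set is a model $\N$ of $\ccm$.
\begin{itemize}
\item[($\ga_m$)]
Let $X$ be a meromorphic manifold, $r\geq0$, and $s=s(m,\dim X,r)$.
Let $V\subseteq S\times J_{s-1}X$ be a smooth family with fibres of dimension $d$, and let $e\in S(\N)$.
If the subset
$$\{w_{s-1}: w\in J_sX\text{ and }(\nabla_ie,\iota_iw)\in TV\text{ for }i=1,\dots,m\}$$
of $V_e$ has dimension $d$, then $\nabla^ra\in\pi_r(V_e)$ for some $a\in X(\N)$.
\end{itemize}
As dimension is definable, this is a first-order scheme, with one sentence for each choice of $X$, $r$ and $V$.

\begin{theorem}
\label{companion}
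The existentially closed models of $\ccm_{\forall,m}$ are exactly those that are models of $\ccm$ and satisfy $(\ga_m)$.
So $\ccm_{\forall,m}$ has a model companion, $\dccm_m$.
It is complete and admits quantifier elimination.
\end{theorem}

\begin{proof}
Suppose $\N$ is existentially closed.
By Proposition~\ref{coordinates} it has an extension that is a model of $\ccm$.
As $\ccm$ is $\forall\exists$-axiomatisable, $\N\models\ccm$.
Given an instance of the hypothesis of $(\ga_m)$, choose $w$ in an elementary $L$-extension with $\dim(w_{s-1}/\N)=d$ and $(\nabla_ie,\iota_iw)\in TV$ for all $i$.
By Lemma~\ref{onestep}, $w$ is a kernel over $\N$.
By Proposition~\ref{bound}, the condition $\nabla^rx\in\pi_r(V_e)$ has a solution in an extension of $\N$, and hence in $\N$.

Conversely, suppose $\N\models\ccm$ satisfies $(\ga_m)$.
Let $\phi(x)$ be a quantifier-free formula over $\N$, realised by $c$ in an extension.
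On $X=\sloc(c)$ it takes the form $\nabla^rx\in E$, with $E$ an $L$-definable set over $\N$.
Let $s=s(m,\dim X,r)$ and $v=\nabla^{s-1}c$.
Choose $e$ from $\N$ such that $E$ is defined over $e$ and $v\ind^{\ccm}_e\N$.
Let $V$ be a Zariski open subset of $\loc(e,v)$, small enough that it is a smooth family over $\sloc(e)$ and that $\pi_r(V_e)\subseteq E$.
Its fibres have dimension $d=\dim(v/\N)$.
Since $(\nabla_ie,\iota_i\nabla^sc)=\nabla_i(e,v)\in TV$, the set displayed in $(\ga_m)$, which is $L$-definable over $\N$, contains $v$.
So it has dimension $d$, and the axiom provides a realisation of $\phi$ in $\N$.

Any two extensions of a differential $\ccm$-structure can be placed independently over it in a model of $\ccm$.
So Lemma~\ref{amalgam}(b) gives amalgamation, and hence quantifier elimination.
Completeness follows because $\M$, with the zero derivations, is a substructure of every model.
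\end{proof}

On $K$ we write $\nabla_ia=(a,\delta_ia)$, and $C$ is the common kernel of the $\delta_i$.

\begin{corollary}
\label{field}
In a model $\N$ of $\dccm_m$, the field $(K,\delta_1,\dots,\delta_m)$ is a model of $\dcf_{0,m}$.
Every subset of $K^n$ definable with parameters in $\N$ is definable with parameters in this differential field.
\end{corollary}

\begin{proof}
Loci of tuples from the field sort are algebraic varieties.
So, for a subfield $K'\supseteq\CC$ of that sort, derivations of $\dcl(K')$ are the same as $\CC$-linear derivations of the field $K'$.
Now let $K'$ be a differential field extension of $K$, and embed it over $K$ in the field of an elementary $L$-extension of $\N$.
By stable embeddedness, $K'\ind^{\ccm}_K\N$.
By Lemma~\ref{amalgam}(b), $K'$ lies in an extension of $\N$, so $K$ is existentially closed in $K'$.
The last assertion follows from quantifier elimination.
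\end{proof}

\bigskip
\section{Stability and elimination of imaginaries}
\label{stability}

\noindent
From now on $\U$ is a sufficiently saturated model of $\dccm_m$.
Types, definability and independence refer to $\U$ unless $L$ or $\ccm$ is indicated, and $\dclnabla$ and $\aclnabla$ are the closure operators of $\U$.
Substructures are closed under $\dcl$ and the $\nabla_i$.
By quantifier elimination, the type of $a$ over a substructure $A$ is determined by the types $\tp_L(\nabla^ra/A)$.

\begin{lemma}
\label{isolate}
Let $A$ be a substructure, $a\in X$, and $p=\tp(a/A)$.
For all large~$r$, every type $q\neq p$ over $A$ that contains the formula $\nabla^rx\in\loc(\nabla^ra/A)$ satisfies $\dimnabla(q)<\dimnabla(p)$.
\end{lemma}

\begin{proof}
Take $r$ from which on the first assertion of Proposition~\ref{stabilise} holds.
Let $b\models q$, and let $j$ be least such that $\tp_L(\nabla^jb/A)\neq\tp_L(\nabla^ja/A)$.
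If $j\leq r$ then $\nabla^jb$ is a nongeneric point of $\loc(\nabla^ja/A)$.
If $j>r$, apply an $L$-automorphism over $A$ taking $\nabla^{j-1}b$ to $\nabla^{j-1}a$.
It takes the kernel $\nabla^jb$ to a point of $P_{j-1}$.
This point is not generic, as $\nabla^ja$ realises the unique generic type of that affine space.
In either case $\dim(\nabla^jb/A)<\dim(\nabla^ja/A)$, while the earlier terms agree.
\end{proof}

\begin{theorem}
\label{tt}
$\dccm_m$ is totally transcendental and eliminates imaginaries.
If $A\subseteq B$ are substructures then:
\begin{enumerate}[(a)]
\item
$\dclnabla(A)=A$ and $\aclnabla(A)=\acl(A)$;
\item
$a\ind_AB$ if and only if $\nabla^ra\ind^{\ccm}_AB$ for all $r$;
\item
if $B=\acl(B)$ then, for all large $r$, the code of $\loc(\nabla^ra/B)$ is a canonical base for $\tp(a/B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In any nonempty set of types on $X$ over a substructure, choose one with $\dimnabla$ least, using Proposition~\ref{stabilise}.
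By Lemma~\ref{isolate} it is isolated in that set.
So the type spaces are scattered, and the theory is totally transcendental.

Suppose $A=\acl(A)$.
For each $B\supseteq A$, the type $\tp(a/A)$ has exactly one extension to $B$ in which all $\nabla^rx$ are $\ccm$-independent from $B$ over $A$.
Existence is by Lemma~\ref{amalgam}(b), and uniqueness is by stationarity in $\ccm$.
These extensions form an $A$-invariant global type, which must be the unique nonforking extension.
It is not realised if $a\notin A$, so $\aclnabla(A)=A$.
As the $\acl$ of any substructure is a substructure, this proves~(b) and the second half of~(a).
By the uniqueness in Lemma~\ref{amalgam}(a), every $L$-automorphism of $\acl(A)$ over a substructure $A$ respects the $\nabla_i$.
This gives the first half of~(a).

For~(c) we may, by~(b), pass to a nonforking extension and suppose that $B$ is a saturated model.
Let $p=\tp(a/B)$ and let $r$ be as in Lemma~\ref{isolate}.
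An automorphism of $B$ that fixes $p$ fixes $\loc(\nabla^ra/B)$.
Conversely, if $\sigma$ fixes this locus then $p^\sigma$ contains the formula of that lemma and has the same dimension sequence as $p$, so $p^\sigma=p$.

Thus canonical bases exist in the real sorts.
Finite sets are coded there too, because they are in $\ccm$.
In a stable theory these two facts give elimination of imaginaries.
\end{proof}

A type over a substructure is \emph{finite-dimensional} if its dimension sequence is bounded.
The eventual value is then called its dimension, and by Theorem~\ref{tt}(b) it bounds the $U$-rank.
By the same theorem and additivity, finite-dimensionality is preserved by extensions, by nonforking restrictions, by passing to tuples in the algebraic closure, and in towers.
In particular, a finite rank type that is analysable in finite-dimensional types is finite-dimensional.

\begin{corollary}
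\label{fields}
If $\tp(a/A)$ is finite-dimensional then $a$ is interdefinable with some $b$ such that $\nabla_ib\in\dcl(Ab)$ for all $i$.
Up to interdefinability, the finite-dimensional types over $\emptyset$ are exactly the types saying that $x$ is generic in a meromorphic manifold and $\nabla_ix=v_i(x)$, where $v_1,\dots,v_m$ are commuting meromorphic vector fields.
\end{corollary}

\begin{proof}
For large $r$ the affine space $P_r$ is a point, so $b=\nabla^ra$ will do.
The derivations of $\dcl(b)$ are the meromorphic vector fields on $\sloc(b)$, and their bracket is the Lie bracket.
Finally, every small differential $\ccm$-structure embeds in $\U$.
\end{proof}

\bigskip
\section{The canonical base property}
\label{sec:cbp}

\noindent
For $a\in X(\U)$, let $\OO_n(a)$ be the fibre at $a$ of the bundle of algebras $\OO_{X,x}/\mm_x^{n+1}$.
If $V\subseteq S\times X$ is a smooth family, the ideal $I_n(s,x)$ of $V_s$ in this algebra depends definably on $(s,x)\in V$.
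Taking $V_e$ to be a Zariski neighbourhood of $a$ in $\loc(a/B)$, we obtain the ideal $I_n(a/B)\subseteq\OO_n(a)$ of that locus.
The following lemma is the jet space form of a theorem of Campana and Fujiki; see~\cite{pillay02, pz, bhm}.

\begin{lemma}
\label{determine}
Suppose $B=\acl(B)$ and $c$ is the code of $\loc(a/B)$.
For some $n$, the map $c'\mapsto I_n(a/c')$, which is $L$-definable over $a$, is injective on the realisations of $\tp_L(c/a)$.
\end{lemma}

\begin{proof}
Let $V$ be a smooth family that is Zariski open in $\loc(c,a)$, with fibres of dimension $d$.
The conditions $I_n(s,x)=I_n(s',x)$ define a descending chain of Zariski closed subsets of $V\times_XV$, which stabilises at some $n$.
For this $n$ the condition implies that $V_s$ and $V_{s'}$ have the same germ at $x$, and hence that $\dim(V_s\cap V_{s'})=d$.
That implication transfers to $\U$.
For $c'\models\tp_L(c/a)$, the Zariski closure of $V_{c'}$ is absolutely irreducible of dimension $d$ and has code $c'$.
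The lemma follows.
\end{proof}

\begin{corollary}
\label{kinternal}
If $c$ is the canonical base of any stationary type $\tp(a/B)$, then $\stp(c/a)$ is internal to $K$.
\end{corollary}

\begin{proof}
We may take $B$ to be an algebraically closed substructure and, by Theorem~\ref{tt}(c), $c$ to be the code of $\loc(\nabla^ra/B)$.
Apply Lemma~\ref{determine} to $\nabla^ra$.
Every realisation of $\tp(c/a)$ is then definable from $a$, a fixed basis of $\OO_n(\nabla^ra)$, and elements of $K$.
\end{proof}

This reduces the dichotomy to the case of differential fields, whatever the dimension of the type.

\begin{theorem}
\label{dichotomy}
A minimal type that is not locally modular is nonorthogonal to the generic type of $C$.
A regular type that is not locally modular is nonorthogonal to the regular generic type of a definable subgroup of $(K,+)$.
\end{theorem}

\begin{proof}
In $\dcf_{0,m}$ these statements are the main theorems of~\cite{leon} and~\cite{mps}, respectively.
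By Corollary~\ref{field} they hold in $\U$ for types of tuples from $K$.

Let $p$ be regular, and work over its base.
Suppose $p$ is orthogonal to all types of tuples from $K$, over all parameter sets.
Then every $K$-internal type is hereditarily orthogonal to $p$.
So, for tuples $a,b$ of realisations of $p$, Corollary~\ref{kinternal} puts $\cb(a/\operatorname{cl}_p(b))$ in $\operatorname{cl}_p(a)\cap\operatorname{cl}_p(b)$, where $\operatorname{cl}_p$ is $p$-closure.
This means that $p$ is locally modular~\cite[Chapter~7]{gst}.

Hence if $p$ is not locally modular then it is nonorthogonal to a type in the differential field $K$, and so to one of the regular components of that type.
As local modularity is invariant under nonorthogonality, the second statement follows.
Suppose moreover that $p$ is minimal.
Over some model $\N$, a realisation $a$ of the nonforking extension of $p$ forks with a tuple $k$ from $K$.
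Then $\cb(k/\aclnabla(\N a))$ is the code of an algebraic variety, so a tuple from $K$, and it is interalgebraic with $a$ over $\N$.
The first statement follows.
\end{proof}

Next we treat finite-dimensional types by the method of~\cite{pz}.
Proposition~\ref{coordinates} lets us construct the required connection in coordinates.

\begin{proposition}
\label{fdcbp}
Let $A\subseteq B$ be algebraically closed substructures.
If $\tp(a/A)$ is finite-dimensional and $c=\cb(a/B)$, then $\stp(c/Aa)$ is internal to $C$.
\end{proposition}

\begin{proof}
By Corollary~\ref{fields} we may assume that $\nabla_ia\in\dcl(Aa)$ for all $i$.
An extension of $\tp(a/A)$ is then determined by the locus of its realisations.
So, working over $A$, we may take $c$ to be the code of $\loc(a/B)$.
Let $(c_l:l<\omega)$ be a Morley sequence in $\stp(c/Aa)$, and let $B_l$ be the substructure generated by $Ac_l$.
Then $c_l$ is the code of $\loc(a/B_l)$.

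Embed the substructure generated by $a$ and all the $B_l$ in general position in some $\M(F)$, as in Proposition~\ref{coordinates}.
By quantifier elimination we may regard $\M(F)$ as a substructure of $\U$ containing it.
Its field $\kk=F(\sqrt{-1})$ is then a differential subfield of~$K$.

Let $B'$ be $A$ or one of the $B_l$.
Let $\mathcal R(B')=\varprojlim_n\OO_n(a)/I_n(a/B')$, computed in $\M(F)$.
Let $H(B')\subseteq\kk$ be the ring of values $\beta=g(e,a)$, where $e$ is from $B'$ with $a\ind^{\ccm}_eB'$, and $g$ is an $\RR_{\an}$-definable holomorphic function on an open subset of $\sloc(e,a)$ whose $F$-points include $(e,a)$.
Let $\widehat\beta\in\mathcal R(B')$ be the Taylor series of $g(e,\cdot)$ at~$a$.
If $g(e,a)=0$ then, by general position, $(e,a)$ is interior to the zero set of $g$.
As two presentations of $\beta$ can be pulled back to a common $e$, the map $\beta\mapsto\widehat\beta$ is a well-defined ring homomorphism.

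From a chart of $X$ choose coordinates $z$ for $\loc(a/B')$ at $a$, and put $\zeta=z(a)$.
Then $\mathcal R(B')=\kk[[t]]$, where $t=\widehat\zeta-\zeta$.
If $y$ is a chart of $\sloc(e)$ and $\eta=y(e)$, then $(y,z)$ is a chart of $\sloc(e,a)$ on a $0$-definable neighbourhood of $(e,a)$.
In it we have $\beta=g(\eta,\zeta)$ and
$$\delta_i\beta=g_y(\eta,\zeta)\,\delta_i\eta+g_z(\eta,\zeta)\,\delta_i\zeta.$$
The entries of $\delta_i\eta$ are coordinates of $\nabla_ie\in B'$, so they lie in $H(B')$ and have constant Taylor series.
Those of $\delta_i\zeta$ are coordinates of $\nabla_ia\in\dcl(B'a)$, so they too lie in $H(B')$.
Thus $H(B')$ is closed under $\delta_i$.

Let $D_i$ be the continuous derivation of $\kk[[t]]$ that extends $\delta_i$ and satisfies $D_it=\widehat{\delta_i\zeta}-\delta_i\zeta$.
It preserves the maximal ideal.
Differentiating the Taylor series term by term gives
$$D_i\widehat\beta=\widehat{g_y}\,\delta_i\eta+\widehat{g_z}\,\delta_i\zeta+\widehat{g_z}\,D_it=\widehat{\delta_i\beta}.$$
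Now $\kk$ and the series $\widehat\beta$ generate a dense subring of $\mathcal R(B')$.
So the $D_i$ commute with each other, and with the restriction maps $\mathcal R(A)\to\mathcal R(B_l)$, which are $\kk$-linear and send $\widehat\beta$ to $\widehat\beta$.

Take $n$ as in Lemma~\ref{determine} and extend scalars to $K$.
We obtain an integrable connection on $\OO_n(a)/I_n(a/A)$ that preserves each subspace $I_n(a/B_l)/I_n(a/A)$.
As $K$ is differentially closed, there is a horizontal basis $\mathbf b$.
With respect to $\mathbf b$, the reduced echelon basis of a preserved subspace has entries in $C$.
Hence $c_l\in\dclnabla(Aa\mathbf bC)$ for all $l$.
By superstability some $c_l$ is independent from $\mathbf b$ over $Aa$, and this proves internality.
\end{proof}

\begin{theorem}
\label{cbp}
Let $A\subseteq B$ be algebraically closed substructures.
If $\tp(a/A)$ has finite $U$-rank and $c=\cb(a/B)$, then $\stp(c/Aa)$ is almost internal to $C$.
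\end{theorem}

\begin{proof}
The tuple $c$ has finite rank over $A$, being definable from realisations of $\tp(a/A)$.
Let $A'=\aclnabla(Aa)\cap\aclnabla(Ac)$.
A theorem of Chatzidakis~\cite{zoe}, reproved in~\cite{pw}, says that in this situation, in any supersimple theory, $\tp(c/A')$ is analysable in non-one-based types of rank one.
By Theorem~\ref{dichotomy} these are finite-dimensional.
So $\tp(c/A')$ is finite-dimensional.

Let $a'=\cb(c/\aclnabla(Aa))$ and $c'=\cb(a'/\aclnabla(Ac))$.
As $a'$ is definable from realisations of $\tp(c/A')$, it is finite-dimensional over $A'$.
By Proposition~\ref{fdcbp}, $\stp(c'/A'a')$ is internal to $C$, and hence so is its extension $\stp(c'/Aa)$.
Finally, we have $a\ind_{A'a'}c$, $a'\ind_{A'c'}c$, and $c'\in\aclnabla(A'c)$.
By transitivity $a\ind_{A'c'}c$.
Since $c$ is the canonical base of $\tp(a/\aclnabla(A'c))$, it follows that $c\in\aclnabla(A'c')$.
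\end{proof}

\bigskip
\section{Manin kernels and the trichotomy}
\label{groups}

\noindent
We now classify the nontrivial locally modular types.
The plan is that of Buium~\cite{buium} and Hrushovski--Sokolovi\'c~\cite{hs}, with Lemma~\ref{vectorext} taking the place of the universal vector extension of an abelian variety.
Groups are commutative, and parameters are allowed.
A \emph{vector group} is one that is $L$-definably isomorphic to some $K^n$.

A connected $L$-definable group $G$ can be presented as a fibre $\G_e$.
Here $e$ is generic in a meromorphic manifold $S$, and $\G\to S$ is a definable holomorphic submersion, glued from finitely many meromorphic manifolds, that is a holomorphic family of connected complex Lie groups.
This is the usual construction of Weil, van den Dries and Hrushovski, which covers $G$ by finitely many translates of a generic open set; see~\cite[Fact~2.10]{ps} and~\cite{ams}.
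The translations are absorbed into $e$, and $S$ is shrunk so that the finitely many maps involved are holomorphic.

The functor $J_r$ preserves fibre products of submersions.
So the fibre $\tau_rG$ of $J_r\G\to J_rS$ over $\nabla^re$ is an $L$-definable group, and $\nabla^r:G\to\tau_rG$ is a homomorphic section of the projection.
Let $U_r$ be the kernel of $\tau_rG\to G$.
It lies in a fibre of $J_r\G\to\G$, so it is internal to $K$ in $\ccm$ and is thus an algebraic group.
The kernel of each $\tau_{j+1}G\to\tau_jG$ is a power of the Lie algebra of $G$.
So $U_r$ is unipotent, and hence a vector group.

\begin{lemma}
\label{vectorext}
Let $E$ be a connected $L$-definable group and $U\leq E$ an $L$-definable vector subgroup.
If $\dim E>2\dim(E/U)$ then there is a nonzero $L$-definable homomorphism $E\to K$.
\end{lemma}

\begin{proof}
Suppose first that we are in the standard model.
As a Lie group, $E=\CC^N/\Lambda$ with $\Lambda$ discrete.
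As $U$ is a vector group, $\Lambda$ embeds in the period group of $E/U$, and so has rank at most $2\dim(E/U)<N$.
A nonzero linear form vanishing on $\Lambda$ gives a holomorphic homomorphism $f:E\to\CC$.

We check that $f$ is definable.
By Pillay and Scanlon~\cite{ps}, a connected group definable in $\M$ is definably an extension of a complex torus by a linear algebraic group, and is Zariski open in a compact complex space.
Let $E_0$ be the linear part of $E$.
The restriction $f|_{E_0}$ is algebraic, since it kills the multiplicative factors and is linear on the additive ones.
It is nonzero because $E/E_0$ is compact.
After factoring out its kernel we have $E=E_0\times\ker f$.
Then $\ker f$ is a compact analytic subset of $E$, so it is definable, and hence so is $f$.

In general, write $E=\E_e$ for a family $\E\to S$ as above.
After shrinking $S$, all standard fibres satisfy the hypothesis, and one chart $Y$ of $\E$ meets them all.
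Extend $Y\to S$ to a holomorphic map $\pi:\overline Y\to\overline S$ of compact manifolds such that $Z=\overline Y\setminus Y$ is a divisor.
Shrinking $S$ again, each $\overline Y_s$ is smooth with $Y_s$ dense in it.
A definable homomorphism $\E_s\to\CC$ is holomorphic on $Y_s$ and meromorphic on $\overline Y_s$, so it gives a section of $\OO(kZ)|_{\overline Y_s}$ for some $k$.

By Grauert's direct image and base change theorems, $\pi_*\OO(kZ)$ is coherent, and over a nonempty Zariski open set $S_k\subseteq S$ it is a vector bundle with fibres $H^0(\overline Y_s,\OO(kZ)|_{\overline Y_s})$.
By coherence this bundle is a meromorphic variety and evaluation is meromorphic.
So for each $k$ these sections form a definable family of functions.
Let $\Sigma_k$ be the set of $s\in S_k$ such that one of them extends to a nonzero homomorphism $\E_s\to\CC$.
It is definable, because $\E_s=Y_s-Y_s$.
By the standard case, the $\Sigma_k$ cover $\bigcap_kS_k$.
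By Baire's theorem some $\Sigma_k$ is Zariski dense, and it then contains the generic point $e$.
\end{proof}

Call a subgroup of $G$ \emph{dense} if it lies in no proper $L$-definable subgroup.

\begin{lemma}
\label{dense}
Let $H$ be a connected definable dense subgroup of a connected $L$-definable group $G$.
\begin{enumerate}[(a)]
\item
$H$ is the connected component of the kernel of a definable homomorphism from $G$ to a vector group.
\item
If $H$ has no nonzero definable homomorphism to $K$, then its generic type is finite-dimensional, of dimension at most $2\dim G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_r$ be the smallest $L$-definable subgroup of $\tau_rG$ containing $\nabla^rH$.
Let $q_r$ be the global $L$-type of $\nabla^rx$, for $x$ generic in $H$.
It concentrates on $H_r$, and its stabiliser contains $\nabla^rH$ and hence $H_r$.
So $H_r$ is connected with generic type $q_r$.
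By density, $H_r$ projects onto $G$.

It follows that $\tau_rG/H_r\cong U_r/(U_r\cap H_r)$ is a vector group.
The kernels of the homomorphisms $G\to\tau_rG/H_r$ induced by $\nabla^r$ form a descending chain, which stabilises.
Let $H'\supseteq H$ be the connected component of the limit.
Then $H'_r=H_r$ for all $r$, so $H$ and $H'$ have the same generic type by quantifier elimination.
This proves~(a).

Under the hypothesis of~(b), every $L$-definable homomorphism $H_r\to K$ vanishes on $\nabla^rH$ and so is zero.
Lemma~\ref{vectorext}, applied to $U_r\cap H_r\leq H_r$, gives $\dim H_r\leq2\dim G$ for all $r$.
\end{proof}

Let $\mathfrak S$ be the class consisting of the simple abelian varieties over $K$ that are not isomorphic to ones defined over $C$, together with the $L$-definable groups that are strongly minimal and locally modular in $\ccm$.
Simple nonalgebraic complex tori are examples of the second kind; see~\cite{ps, ams}.
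Two groups are \emph{isogenous} if they have $L$-definably isomorphic quotients by finite subgroups.
Recall that definable subgroups of vector groups are $C$-vector spaces.

\begin{proposition}
\label{manin}
Each $G\in\mathfrak S$ has a smallest infinite definable subgroup $G^\sharp$.
Its generic type is minimal, locally modular, and of dimension at most $2\dim G$.
The generic types of $G_1^\sharp$ and $G_2^\sharp$ are nonorthogonal if and only if $G_1$ and $G_2$ are isogenous.
\end{proposition}

\begin{proof}
Every infinite subgroup of $G$ is dense.
Let $H$ be minimal among the infinite definable subgroups.
We claim that $H$ is not almost internal to $C$.
Suppose it is.
If $G$ is locally modular in $\ccm$, then over some model $\N$ a generic point of $H$ lies in $\acl(\N\cup K)$, by Theorem~\ref{tt}(a).
This contradicts the orthogonality of $G$ and $K$ in $\ccm$.
Suppose instead that $G$ is an abelian variety.
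A quotient of $H$ by a finite subgroup is definably isomorphic to $E(C)$, for a connected algebraic group $E$ over~$C$.
Multiplying by the order of that subgroup gives a definable surjection $E(C)\to H$.
It is generically rational, so it extends to a surjection $E\to G$ of algebraic groups.
Thus $G$ is a quotient of an abelian variety over $C$, all of whose algebraic subgroups are defined over $C$.
So $G$ descends to $C$, again a contradiction.

A nonzero definable homomorphism $H\to K$ would have finite kernel, and its image would be one-dimensional over $C$.
By the claim there is none.
So $H$ has dimension at most $2\dim G$, by Lemma~\ref{dense}(b).
It lies in every infinite definable subgroup of $G$, by Lemma~\ref{dense}(a) applied to the connected component of that subgroup.
Put $G^\sharp=H$.

As $H$ has finite rank and no proper infinite definable subgroup, the indecomposability theorem shows that it is internal to a minimal type.
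That type is locally modular, by the claim and Theorem~\ref{dichotomy}.
So $H$ is one-based, and therefore has $U$-rank one.

If $G_1$ and $G_2$ are isogenous, then $G_1^\sharp$ and $G_2^\sharp$ have the same image in the common quotient, and so are nonorthogonal.
Conversely, if they are nonorthogonal, one-basedness gives a connected definable subgroup $\Gamma\leq G_1^\sharp\times G_2^\sharp$ of rank one that projects onto both factors.
If $\Gamma$ were dense in $G_1\times G_2$ it would contain $G_1^\sharp\times0$, by Lemma~\ref{dense}(a), and this is impossible.
So $\Gamma$ lies in a proper $L$-definable subgroup of $G_1\times G_2$.
That subgroup projects onto both factors and meets each in a finite group, so it gives an isogeny.
\end{proof}

\begin{theorem}
\label{trichotomy}
For a minimal type $p$ in $\dccm_m$, exactly one of the following holds:
\begin{enumerate}[(a)]
\item
$p$ is trivial;
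\item
$p$ is nonorthogonal to the generic type of $G^\sharp$ for some $G\in\mathfrak S$, which is unique up to isogeny;
\item
$p$ is nonorthogonal to the generic type of $C$.
\end{enumerate}
In cases~(b) and~(c), $p$ is finite-dimensional.
\end{theorem}

\begin{proof}
By Theorem~\ref{dichotomy} and Proposition~\ref{manin}, it remains to find $G$ when $p$ is nontrivial and locally modular.
By a theorem of Hrushovski~\cite[Chapter~5]{gst}, $p$ is then nonorthogonal to the generic type of a connected commutative definable group $H$ of $U$-rank one.

We map $H$ to an $L$-definable group by the method of~\cite{pillay97}.
Write $\bar a=(\nabla^ra:r\geq0)$, and let $a,b$ be independent generic points of $H$ over a model $\N$.
By Theorem~\ref{tt}, the sequences $\bar a$, $\bar b$ and $\overline{a+b}$ are pairwise $\ccm$-independent over $\N$, and each is $L$-definable over $\N$ from the other two.
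The resulting operation on $\tp_L(\bar a/\N)$ is generically associative and commutative.
By Hrushovski's group chunk theorem for infinite tuples, it is the generic part of a connected pro-definable group in $\ccm$.
By total transcendentality, that group is an inverse limit of $L$-definable groups.
Projecting to a suitable term gives a nonconstant generic homomorphism, which extends to a nonzero definable homomorphism from $H$ to an $L$-definable group $G$.
Any such homomorphism has finite kernel.

Choose such a connected $G$ of least dimension.
It has no proper infinite $L$-definable subgroup $G'$, since $H$ would map nontrivially to $G'$ or to $G/G'$.
So, in $\ccm$, $G$ is internal to a minimal type.
By the dichotomy in $\ccm$~\cite{pillay02}, there are two cases.
In the first, $G$ is one-based, and so it is strongly minimal and lies in $\mathfrak S$.
In the second, after factoring out a finite subgroup, $G$ is an algebraic group over $K$: the additive group, the multiplicative group, or a simple abelian variety.
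Suppose it were defined over $C$.
The logarithmic derivative maps $G$ to a vector group with kernel $G(C)$, so $H$ would map nontrivially to $G(C)$ or to a vector group.
Either way $H$ would be nonorthogonal to $C$, contrary to local modularity.
So $G\in\mathfrak S$ in this case too.
The image of $H$ is connected of rank one, so it is $G^\sharp$.
\end{proof}

\bigskip
\section{A strongly minimal set of infinite dimension}
\label{example}

\noindent
We end by showing that finite rank does not imply finite dimension.
Let $X$ be a K3 surface with trivial Picard group, as a very general complex K3 surface is, and let $\omega$ be a holomorphic symplectic form on it; see~\cite{huybrechts}.
Then $X$ contains no curves and has no nonconstant meromorphic functions.
We also use that $c_2(X)=24$, and Kobayashi's theorem~\cite{kobayashi} that $H^0(X,\operatorname{Sym}^l\Omega_X)=0$ for $l>0$.
For related computations of global sections on jet spaces of K3 surfaces, see~\cite{song}.

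Let $\Fr_r$ be the meromorphic manifold of $r$-jets of germs $\phi:(\CC^2,0)\to X$ with $\phi^*\omega=dx\wedge dy$.
It is a principal bundle over $X$ for the connected algebraic group $\Gamma_r$ of $r$-jets of symplectic automorphisms of $(\CC^2,0)$.
Taking Hamiltonians identifies the Lie algebra of $\Gamma_r$ with $W_2\oplus\dots\oplus W_{r+1}$, under the truncated Poisson bracket, where $W_j$ is the space of binary forms of degree $j$.
Each $W_j$ is an irreducible module for $\Gamma_1=\SL_2$, and $\{W_3,W_j\}=W_{j+1}$.

\begin{lemma}
\label{frames}
No proper Zariski closed subset of $\Fr_r$ projects dominantly to $X$.
\end{lemma}

\begin{proof}
We may assume $r\geq2$.
Let $Z\subseteq\Fr_r$ be irreducible, Zariski closed and dominant over $X$, of least possible dimension.
The sets $\{g\in\Gamma_r:Z_xg\cap Z_x\neq\emptyset\}$ form a definable family of constructible sets.
Their codes give a definable map from $X$ to a power of $\CC$, which is constant outside a finite set.
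Let $H$ be the common value of these sets.
For $g\in H$ the intersection $Zg\cap Z$ dominates $X$, so $Zg=Z$ by minimality.
Hence $H$ is the stabiliser of $Z$, an algebraic subgroup, and $Z_x$ is a single $H$-orbit for all but finitely many $x$.
We must show that $H=\Gamma_r$.

If the image of $H$ in $\SL_2$ were proper, it would have a finite orbit on $\PP^1$.
Transporting this orbit by the frames in $Z$ would give a divisor in $\PP(TX)$ dominating~$X$.
As $\operatorname{Pic}X=0$, this would be the zero set of a nonzero section of some $\operatorname{Sym}^l\Omega_X$ with $l>0$.
So $H$ maps onto $\SL_2$.

The image of $H$ in $\Gamma_2=W_3\rtimes\SL_2$ therefore meets $W_3$ in a submodule.
Suppose this submodule is zero.
Then the image is a Levi subgroup, and after translating $Z$ we may assume it is the group of linear maps.
So, outside a finite subset of $X$, the set $Z$ selects holomorphically a $2$-jet of coordinates at each point, up to linear changes.
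This is a holomorphic affine connection.
Its Christoffel symbols extend over the finite set by Hartogs' theorem.
But a holomorphic connection on $TX$ forces $c_2(X)=0$, by Atiyah~\cite{atiyah}.
Hence $H$ maps onto $\Gamma_2$.

Let $\mathfrak n=W_3\oplus\dots\oplus W_{r+1}$.
We have shown that $\operatorname{Lie}(H)\cap\mathfrak n$ maps onto $W_3=\mathfrak n/[\mathfrak n,\mathfrak n]$.
As $\mathfrak n$ is nilpotent, $\operatorname{Lie}(H)\supseteq\mathfrak n$.
So $H=\Gamma_r$.
\end{proof}

\begin{theorem}
\label{k3}
The set $Y=\{a\in X:\nabla_1a\neq0,\ \nabla_ia=0\text{ for }i>1\}$ is strongly minimal and trivial.
Its generic type has dimension sequence $(2r+2:r\geq0)$.
\end{theorem}

\begin{proof}
For $r\geq1$, let $Q_r\subseteq J_rX$ consist of the jets that depend only on the first variable and have nonzero derivative.
It is irreducible of dimension $2r+2$, and $\nabla^rY\subseteq Q_r$.
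Restriction to the first axis maps $\Fr_r$ onto $Q_r$.
Indeed, an immersed curve germ is the first axis of some coordinate system $(x,y)$, and if $\omega=f\,dx\wedge dy$ then replacing $y$ by $\int_0^yf\,dy$ makes the coordinates symplectic.
By Lemma~\ref{frames}, every definable subset of $Q_r$ in $\M$ with two-dimensional image in $X$ has dimension $2r+2$.
Also, $X$ has no one-dimensional definable subset.
As dimension is definable, both statements hold for $L$-definable sets in $\U$.

Let $\N$ be a small model and $a\in Y\setminus\N$.
Then $\dim(a/\N)=2$, so $\nabla^ra$ is generic in $Q_r$ over $\N$ for every $r$.
This determines $\tp(a/\N)$ and gives the stated dimensions.

Such an $a$ exists.
Embed $\N$ in $\M(F)$ as in Proposition~\ref{coordinates}.
Adjoin to $F$ quadruples $u_0,u_1,\dots$ whose entries are independent over $F$, with $u_0$ the real coordinates of a point $a$ of $X$.
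Set $\delta_1u_k=u_{k+1}$ and $\delta_iu_k=0$ for $i>1$.
These analytic derivations commute, and the resulting differential $\ccm$-structure embeds in $\U$ over $\N$.

So $Y$ has exactly one nonalgebraic type over each model, and is strongly minimal.
Being of infinite dimension, it is trivial by Theorem~\ref{trichotomy}.
\end{proof}

\end{document}
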